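\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\inte}{int}

\title[Components of interval exchanges]{A rank count for the components of interval exchange transformations with flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nogueira, Pires and Troubetzkoy proved that an exchange of $n$ intervals, with or without flips, having $n_{\rm per}$ periodic and $n_{\rm min}$ minimal components satisfies $n_{\rm per}+2\,n_{\rm min}\le n$. We derive this inequality directly from the definitions by estimating the rank of one abelian group. We also reprove their results on the stability and the number of the components of almost every interval exchange. For these, Nogueira's theorem on periodic orbits is obtained by counting integer points, without distortion estimates.
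\end{abstract}

\maketitle

\section{Introduction}

This article concerns interval exchange transformations (IETs), the maps that cut an interval into finitely many pieces and reassemble them by isometries. A piece whose orientation is reversed is said to be flipped. IETs are the return maps of measured foliations, and flips appear when the surface is non-orientable.

Our point of departure is the paper \cite{NPT} of Nogueira, Pires and Troubetzkoy. Its main result, Theorem A below, is the sharp bound on the number of periodic and minimal components. The proof given there starts from the decomposition theorem, which goes back to Mayer \cite{Ma}, in the form found in \cite[Section 14.5]{KH}. It then follows boundary points along saddle-connections in order to assign singular points to components.

We prove Theorem A without any structure theory. We never need to know that the components fill the interval, that a minimal component is a finite union of intervals, or which components are adjacent. For each exchanged interval we record how much of its length lies in each component. The resulting $n$ vectors generate a group, to whose rank a periodic component contributes at least one and a minimal component at least two. The complete proof is Section 3.

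The remaining sections treat the two companion results of \cite{NPT}. Theorem B says that the components of almost every IET persist under perturbation. Its difficult ingredient is a theorem of Nogueira \cite{N}, which is quoted in \cite{NPT}. We prove that theorem from Theorem A and a parity argument. Theorem C lists the numbers of components that occur with positive probability. The only dynamical result that we use without proof is Keane's minimality theorem for IETs without flips, and it plays no part in Theorem A.

\section{Statement of the results}

Let $0=x_0<x_1<\dots<x_n=c$ and $I_i=(x_{i-1},x_i)$. By an \emph{$n$-IET} we mean a one-to-one map $T$ from $\Dom(T)=I_1\cup\dots\cup I_n$ into $(0,c)$ which is an isometry on each $I_i$. The images $T(I_i)$ then fill $(0,c)$ up to a finite set. The map $T=T_{(\lambda,\p)}$ is determined by its length vector $\lambda=(|I_1|,\dots,|I_n|)\in\Lambda_n=(0,\infty)^n$ and its signed permutation $\p$. Here $|p_i|$ is the position of $T(I_i)$ among the images, and the sign of $p_i$ is the slope of $T$ on $I_i$. We say that $T$ \emph{has flips} if some $p_i$ is negative, and that it is \emph{oriented} otherwise.

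We call $T$ and $\p$ \emph{reducible} if, for some $0<k<n$, the first $k$ intervals are sent to the first $k$ positions. Cutting at all such $x_k$ splits $T$ into irreducible \emph{blocks}. A length vector is \emph{irrational} if its entries are linearly independent over $\mathbb Q$. Perturbations and null sets always refer to $\lambda$, with $\p$ fixed.

The following notions are those of \cite{NPT}. An open interval is \emph{rigid} if every forward iterate of $T$ is defined on it. A \emph{periodic component} is the union of the iterates of a maximal rigid interval. Write $\mathcal O(x)$ for the set of those points $T^k(x)$, $k\in\Z$, that are defined. A \emph{minimal component} is a non-empty open set $O\subset(0,c)$ such that $O=\inte\overline{\mathcal O(x)}$ whenever $x\in O$ and all forward iterates, or all backward iterates, of $x$ are defined.

A periodic component $O$ is \emph{stable} if, for each $\epsilon>0$, every IET close enough to $T$ has a periodic component inside the $\epsilon$-neighborhood of $O$. A minimal component $O$ is \emph{robust} if, for each $\epsilon>0$, almost every IET close enough to $T$ has a minimal component inside the $\epsilon$-neighborhood of $O$.

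\begin{theoremA}
If an $n$-IET has $n_{\rm per}$ periodic components and $n_{\rm min}$ minimal components, then $n_{\rm per}+2\,n_{\rm min}\le n$.
\end{theoremA}

\begin{theoremB}
For almost every IET, each periodic component is stable and each minimal component is robust.
\end{theoremB}

Our proof of Theorem A adapts the classical observation that an invariant measure of a minimal IET is determined by its values on the exchanged intervals \cite{Ka,Ve}. An integral version underlies Putnam's computation of the dimension group of an IET \cite{Pu}. Ranks of groups of lengths are studied for $\R$-trees by Gaboriau and Levitt \cite{GL}. For discrete oriented IETs, Ferenczi and Zamboni \cite{FZ} bound the number of trajectories through the linear independence of their visit vectors. What we add is to measure all the components at once and to take the rank over $\Z$, which produces the coefficient $2$.

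The deduction of Theorem B from Nogueira's theorem follows the scheme of \cite{NPT}. Nogueira's own proof rests on a distortion estimate of Kerckhoff's type \cite{Ker}, as does the stronger bound on Hausdorff dimension of Skripchenko and Troubetzkoy \cite{ST}. We borrow from that approach the simplices $\Delta_q$ of Section 5, but replace the estimate by a count of integer points. The cones in which we count are analogues of the sets of laminations with a given one-sided leaf studied by Gendulphe \cite{Ge}, and we parametrize them as one does the measures on a train track.

The last result shows in particular that Theorem A is sharp.

\begin{theoremC}
The irreducible $n$-IETs with flips that have exactly $k$ periodic and $\ell$ minimal components, all stable or robust, form a set of positive measure if and only if either $(k,\ell)=(n,0)$, or $k\ge1$, $\ell\ge1$ and $k+2\ell\le n$.
\end{theoremC}

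In \cite{NPT} this is worded as an existence statement, and necessity is proved outside a null set. Such a proviso is needed: for $\p=(-2,1)$ and $\lambda=(1,1)$ there is a single component, which is periodic and stable.

\section{Counting invariant components}

Fix an $n$-IET $T$. Let $D$ be the countable set of points of $[0,c]$ that reach $\{x_0,\dots,x_n\}$ after finitely many iterations, possibly none. Thus an open subinterval is rigid exactly when it misses $D$. Call a set $O$ \emph{invariant} if $x\in O\Leftrightarrow T(x)\in O$ for all $x\in\Dom(T)$. We first unwind the definitions.

\begin{lemma}\label{basic}
The components of $T$ are invariant and pairwise disjoint. The endpoints of a maximal rigid interval lie in $D$, and $D$ is dense in each minimal component.
\end{lemma}

\begin{proof}
Let $J$ be a maximal rigid interval. Its iterates are rigid intervals of equal length, so two of them meet. By injectivity $T^m(J)$ meets $J$ for some $m\ge1$, and by maximality $T^m(J)=J$. Hence $T^{2m}$ is the identity on $J$. Conversely, a small interval centered at a periodic point is rigid. So the set $\Per$ of periodic points is open, and its connected components are the maximal rigid intervals. These are permuted by $T$, so the periodic components are invariant and disjoint. An endpoint of $J$ outside $D$ would be fixed by $T^{2m}$, by continuity, whereas no endpoint of $J$ lies in $\Per$.

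A minimal component $O$ equals $\inte\overline{\mathcal O(x)}$ for every $x\in O\setminus D$. It is invariant because orbits are invariant and $T$ is a local homeomorphism. Two minimal components that meet share a point outside $D$, and so coincide. Finally, $O$ contains no periodic point, since a finite set has empty interior. Hence $O$ meets no periodic component and contains no rigid interval, so $D$ is dense in $O$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $O_1,\dots,O_N$ be any finitely many distinct components. Since they are invariant, the vector-valued measure
\[
\mu(E)=\big(|E\cap O_1|,\dots,|E\cap O_N|\big)\in\R^N
\]
satisfies $\mu(T(E))=\mu(E)$ for intervals $E\subset\Dom(T)$. Put
\[
\Gamma=\Z\,\mu(I_1)+\dots+\Z\,\mu(I_n),\qquad \Phi(x)=\mu\big((0,x)\big).
\]
Then $\Gamma$ is a free abelian group of rank at most $n$.

We claim that $\Phi(D)\subset\Gamma$. Clearly $\Phi(x_i)\in\Gamma$. Also $\Phi(y)\in\Gamma$ if $y$ is an endpoint of some $T(I_i)$, because $(0,y)$ is then a union of images $T(I_j)$, up to a finite set. For $x\in I_i$, the map $T$ sends $(x_{i-1},x)$ onto the interval between such a point $y$ and $T(x)$. Therefore
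\[
\Phi(x)-\Phi(x_{i-1})=\pm\big(\Phi(T(x))-\Phi(y)\big).
\]
So $\Phi(T(x))\in\Gamma$ implies $\Phi(x)\in\Gamma$, and the claim follows.

Let $\Gamma_j=\Gamma\cap\R e_j$, where $e_1,\dots,e_N$ is the standard basis. If $(a,b)\subset O_j$ and $a,b\in D$, then the claim and the disjointness of the components give
\[
(b-a)\,e_j=\Phi(b)-\Phi(a)\in\Gamma_j .
\]
By Lemma \ref{basic}, a periodic component contains such an interval, so its group $\Gamma_j$ has rank at least $1$. A minimal component contains arbitrarily short ones, so its group $\Gamma_j$ is not cyclic and has rank at least $2$. The groups $\Gamma_j$ lie on different axes, whence
\[
\sum_{j=1}^N\rank\Gamma_j\le\rank\Gamma\le n .
\]
In particular there are at most $n$ components. Taking all of them gives the theorem.
\end{proof}

\section{Rauzy induction}

We recall the induction of \cite{Ra}, extended to flips in \cite{N}. Let $T$ be irreducible, with $n\ge2$. Two different labels \emph{compete}: the label $\alpha=n$, whose interval ends at $c$, and the label $\beta$ whose image ends at $c$. Assume that $\lambda_\alpha\ne\lambda_\beta$. The label of greater length is the \emph{winner} and the other is the \emph{loser}. Let $\mathcal RT$ be the first return map of $T$ to $(0,\xi)$, where $\xi=c-\min(\lambda_\alpha,\lambda_\beta)$.

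If $\alpha$ wins, $I_\alpha$ is shortened to $I_\alpha\cap(0,\xi)$, and $I_\beta$ returns after two iterations. If $\beta$ wins, the part $T^{-1}(I_\alpha)$ of $I_\beta$ takes the label $\alpha$ and returns after two iterations, while the rest of $I_\beta$ keeps the label $\beta$. All other labels keep their intervals and their images. Thus $\mathcal RT$ is an $n$-IET with the following properties.

\begin{itemize}
\item[(R1)] The new signed permutation depends only on $\p$ and the winner. The new length vector $\lambda'$ arises by subtracting the loser's length from the winner's and reordering. So $\lambda=M\lambda'$ with a non-negative $M\in GL(n,\Z)$, and $M\Lambda_n$ is the set of all length vectors with this winner. If $\lambda$ is irrational, so is $\lambda'$.
\item[(R2)] The winner keeps its sign, and the loser's sign is multiplied by it. So if $T$ has flips, then so has $\mathcal RT$.
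\item[(R3)] The point $\xi$ is an endpoint of $I_\alpha$ or of $T(I_\beta)$, so it is not periodic, and $T$ maps $(\xi,c)$ into $(0,\xi)$. So every periodic orbit of $T$ meets $[0,\xi]$ in a periodic orbit of $\mathcal RT$.
\end{itemize}

Say that $T$ has \emph{infinite expansion} if all the maps $\mathcal R^kT$ are defined and irreducible. The next fact is known; compare \cite{AS}.

\begin{lemma}\label{infinite}
An IET with infinite expansion has no periodic point.
\end{lemma}

\begin{proof}
Let $\mathcal R^kT$ act on $(0,c_k)$, and let $c_\infty=\lim c_k$. The loser's length $c_k-c_{k+1}$ tends to $0$. A winner competes again at the next step. It cannot win forever, since the other lengths would then stay constant. So a label that competes infinitely often loses infinitely often, and its length decreases to $0$.

Each remaining label eventually has a constant interval and a constant image. These intervals lie in $(0,c_\infty)$ and have total length $c_\infty$, and the same holds for their images. If $c_\infty>0$, then $\mathcal R^kT$ is therefore reducible for large $k$. Hence $c_\infty=0$. By (R3), a periodic orbit would meet every $(0,c_k)$, which is impossible.
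\end{proof}

\section{Stability of invariant components}

Call a periodic orbit \emph{flipped} if the product of the slopes along it is $-1$. The return map to a maximal rigid interval meeting such an orbit is a reflection, so the orbit passes through its midpoint. Hence a periodic component contains at most one flipped orbit. By Theorem A, an $n$-IET has at most $n$ of them.

Fix $\p$. For $w\in\Z_{\ge0}^n$, let $C_w$ be the set of $\lambda\in\Lambda_n$ such that $T_{(\lambda,\p)}$ has a flipped orbit with exactly $w_i$ points in $I_i$, for each $i$. Let $U_\p=\bigcup_wC_w$. Each $\lambda$ belongs to at most $n$ of the sets $C_w$. Below, vectors are compared entrywise and $\one=(1,\dots,1)$.

\begin{lemma}\label{cone}
If $C_w$ is non-empty, it is an open convex cone whose closure contains linearly independent vectors $g_1,\dots,g_n\in\Z^n$ with $0\le g_j\le w+\one$.
\end{lemma}

\begin{proof}
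Take $\lambda\in C_w$ and $T=T_{(\lambda,\p)}$, and let $P$ be the corresponding orbit, of period $k$. It cuts $(0,c)$ into $k+1$ \emph{gaps}, and it cuts each $I_i$ into $w_i+1$ \emph{pieces}. Form a directed graph whose vertices are the gaps. It has one arrow for each of the $k+n$ pieces $e$, from the gap containing $e$ to the gap containing $T(e)$. Since $P$ has $w_i$ points both in $I_i$ and in $T(I_i)$, this graph depends only on $w$ and $\p$, once gaps and pieces are numbered from left to right.

Let $Z$ be the space of \emph{circulations}, that is, real weights $z=(z_e)$ on the arrows with equal inflow and outflow at each vertex. One of these $k+1$ equations is redundant, so $\dim Z\ge n$. Let $Z_+$ consist of the circulations with all weights positive, and define $\Psi:Z\to\R^n$ by $\Psi(z)_i=\sum_{e\subset I_i}z_e$. The lengths of the pieces form an element of $Z_+$ with image $\lambda$. Thus $C_w\subset\Psi(Z_+)$.

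Conversely, let $z\in Z_+$. Let $h$ and $\tilde h$ be the increasing piecewise affine homeomorphisms $[0,c]\to[0,\sum z_e]$ that rescale each $e$, respectively each $T(e)$, to length $z_e$. Then $\tilde h\circ T\circ h^{-1}=T_{(\Psi(z),\p)}$. As $z$ is a circulation, $h$ and $\tilde h$ give each gap the same length, so they agree on $P$. Hence $h(P)$ is a periodic orbit of the new map, with the same itinerary as $P$. This proves that $C_w=\Psi(Z_+)$.

The composition of the branches of $T_{(\Psi(z),\p)}$ along this itinerary is a reflection, which has only one fixed point. So $\Psi(z)$ determines $h(P)$, and therefore $z$. Being injective on the non-empty open subset $Z_+$ of $Z$, the linear map $\Psi$ is an isomorphism onto $\R^n$. In particular $C_w$ is an open convex cone.

Every non-negative circulation is a non-negative combination of simple directed cycles: follow arrows of positive weight until a vertex repeats, subtract the largest possible multiple of the cycle found, and continue. So these cycles span $Z$. They lie in the closure of $Z_+$ and have weights in $\{0,1\}$. The images of $n$ independent ones are the required vectors.
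\end{proof}

For $q\in\Lambda_n$, let $\Delta_q=\{\lambda\in\Lambda_n: q\cdot\lambda<1\}$. The constant in the next statement does not depend on $q$.

\begin{proposition}\label{share}
If $\p$ has flips, then $\vol(U_\p\cap\Delta_q)\ge\kappa\vol(\Delta_q)$ for every $q\in\Lambda_n$, where $\kappa=1/\big(2n(2n+1)^n\big)$.
\end{proposition}

\begin{proof}
Write $\Delta=\Delta_q$. For $L>0$, let $X_w$ be the set of integer points $\lambda\in C_w\cap L\Delta$ with $w\le\lambda$.

If $\lambda$ is an integer point, $T_{(\lambda,\p)}$ permutes the points $\frac12,\frac32,\dots,c-\frac12$, of which $\lambda_i$ lie in $I_i$. If moreover $\sum_{p_i<0}\lambda_i$ is odd, the product of the slopes at all these points is $-1$, so one of the cycles is flipped. The parity condition defines a coset of a sublattice of index $2$. Hence, as $L\to\infty$,
\begin{equation}\label{lower}
\sum_w\#X_w\ge\big(\tfrac12+o(1)\big)L^n\vol(\Delta).
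\end{equation}

Suppose that $X_w\ne\emptyset$, and let $\Pi=\sum_j[0,1)\,g_j$, with $g_j$ from Lemma \ref{cone}. For $\lambda\in X_w$ we have $g_j\le w+\one\le2\lambda$, so $q\cdot g_j<2L$. Therefore $X_w+\Pi\subset C_w\cap(2n+1)L\Delta$. The integer translates of $\Pi$ cover each point of $\R^n$ exactly $\vol(\Pi)$ times, so $\#X_w\le\vol(X_w+\Pi)$. No point lies in more than $n$ of the cones $C_w$, and thus
\begin{equation}\label{upper}
\sum_w\#X_w\le n\,(2n+1)^nL^n\vol(U_\p\cap\Delta).
\end{equation}
Compare \eqref{lower} with \eqref{upper} and let $L\to\infty$.
\end{proof}

\begin{theorem}[Nogueira \cite{N}]\label{nog}
Let $n\ge2$ and let $\p$ be irreducible with flips. For almost every $\lambda$, Rauzy induction applied to $T_{(\lambda,\p)}$ reaches a reducible IET.
\end{theorem}

\begin{proof}
Ties never occur for irrational $\lambda$. By scaling, it suffices to show that the set $E$ of $\lambda\in\Delta_\one$ with infinite expansion is null. Let $E_k$ be the set of $\lambda\in\Delta_\one$ for which the first $k$ induced maps are defined and irreducible. The sets $E_k$ decrease to $E$.

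By (R1), $E_k$ is a finite disjoint union of sets $M\Delta_q$, with $M\in GL(n,\Z)$ and $q=M^{\mathsf T}\one$. On each of them $\mathcal R^kT_{(M\nu,\p)}=T_{(\nu,\p')}$ for a fixed $\p'$, which has flips by (R2). If $M\nu\in E$, then $\nu\notin U_{\p'}$ by Lemma \ref{infinite}. As $M$ preserves volume, Proposition \ref{share} gives $\vol(E)\le(1-\kappa)\vol(E_k)$. Letting $k\to\infty$ we get $\vol(E)=0$.
\end{proof}

We shall use Keane's theorem (\cite{Ke}; see also \cite[Sections 3--4]{Vi}) in the following form. \emph{For an irreducible oriented IET of at least two intervals with irrational length vector, every forward or backward half-orbit that is defined for all times is dense.}

\begin{proof}[Proof of Theorem B]
Split $T=T_{(\lambda,\p)}$ into blocks. Whenever a block has flips and at least two intervals, apply Rauzy induction to it until it becomes reducible, and split it again. The total number of intervals remains $n$, so there are fewer than $n$ splittings. Every finite sequence of these operations changes $\lambda$ by one of the countably many matrices in $GL(n,\Z)$. By Theorem \ref{nog} and Fubini's theorem, the procedure therefore ends for almost every $\lambda$. Fix such a $\lambda$. Each of the final blocks $K_1,\dots,K_N$ either has a single interval, or is irreducible and oriented with at least two intervals.

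The operations were selected by finitely many strict linear inequalities. So the same operations apply to $S=T_{(\lambda',\p)}$ for all $\lambda'$ in a neighborhood $V$ of $\lambda$, and we keep the names $K_j$ for the final blocks of $S$. Consider the $n$ intervals of these blocks, together with their iterates under $S$ before they return to $\bigcup K_j$. By the description of $\mathcal R$ and induction, they are disjoint open intervals that fill the domain of $S$ up to a finite set. Their itineraries do not depend on $\lambda'$, so their endpoints are linear functions of $\lambda'$. Let $W_j$ be the union of those issuing from $K_j$.

Suppose that $K_j$ has a single interval. Then it is rigid for $S$. By repeated use of (R3), a periodic point of $S$ in $\overline{K_j}$ is periodic for the map of the block, so the endpoints of $K_j$ are not periodic. Hence $W_j$ is a periodic component, for every $\lambda'\in V$.

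Suppose that $K_j$ has at least two intervals and that $\lambda'$ is irrational. Put $O_j=\inte\overline{W_j}$. This set is invariant, because $W_j$ is invariant up to a finite set and $S$ is a local homeomorphism. It has no periodic point: otherwise the open set $\Per$ would meet $W_j$, and hence $K_j$, contrary to (R3) and Keane's theorem. So a half-orbit in $O_j$ that is defined for all times eventually avoids the finite set $O_j\setminus W_j$. From then on its visits to $K_j$ form a half-orbit of the block. By Keane's theorem it is dense in $K_j$, and so in $W_j$. Hence $O_j$ is a minimal component.

For $\lambda'=\lambda$, which we may take irrational, these $N$ components omit only finitely many points. By Lemma \ref{basic}, $T$ has no others. Their closures $\overline{W_j}$ vary continuously with $\lambda'$ in the Hausdorff metric. So the periodic ones are stable and the minimal ones are robust.
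\end{proof}

\section{Existence result}

The examples below are essentially those of \cite{NPT}, described without induction.

\begin{proof}[Proof of Theorem C]
For almost every IET with flips, the preceding proof shows that $k$ is the number of final blocks with a single interval and $\ell$ is the number of the other final blocks. By (R2) some final block has a flip, so $k\ge1$. If $\ell=0$, then $k=n$. Together with Theorem A, this proves necessity.

Conversely, let $(k,\ell)$ satisfy one of the two conditions. For $n=1$ take a reflection. For $n\ge2$, choose an $(n-1)$-IET $S$ of $(0,s)$ made of $k-1$ blocks with a single interval and $\ell$ irreducible oriented blocks with at least two intervals each. For $c>2s$ set
\[
T(x)=c-x\quad\text{on }(0,c-s),\qquad T(x)=S(c-x)\quad\text{for }c-x\in\Dom(S).
\]
This is an $n$-IET with flips. It is irreducible because its first interval is sent to the last position. It reflects $(s,c-s)$ onto itself, and $T^2=S$ on $\Dom(S)$. For irrational lengths, the argument in the proof of Theorem B shows that its components are $(s,c-s)$ and the sets $K\cup(c-K)$, where $K$ is a block of $S$. Of these, $k$ are periodic and $\ell$ are minimal. The length vectors so obtained are the irrational points of a non-empty open set, and Theorem B completes the proof.
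\end{proof}

\end{document}
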